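\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}

\title{\large \bf HYDRODYNAMIC LIMIT FOR DYNAMICS ON INTERLACING ARRAYS IN AN ARBITRARY ERGODIC ENVIRONMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Borodin-Ferrari push-block dynamics on interlacing arrays when the jump rate is a stationary ergodic function of position and level, bounded above and below. We prove that the height function has a deterministic hydrodynamic limit, for almost every environment, all initial profiles and all times. No integrability or mixing is assumed, and the Hamiltonian of the limiting equation is neither convex nor concave. We compute this Hamiltonian for the determinantal model of Assiotis, where it is of anisotropic KPZ type, and we construct a periodic environment for which it is not. Finally, we show that the hydrodynamic limit can fail if the rates also depend ergodically on the particle label.
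\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal introduction}

The push-block dynamics of Borodin and Ferrari \cite{BF}, see also \cite{WW}, is a Markov evolution of an interlacing array of particles, or equivalently of a two-dimensional surface. It is the basic example in Wolf's anisotropic KPZ class \cite{Wolf}, \cite{ToninelliICM}. When all particles jump at the same rate its macroscopic behaviour is known. The limit shape from the densely packed initial condition was found in \cite{BF}, and stationary measures of every slope in \cite{Toninelli}. The hydrodynamic limit was proved by Legras and Toninelli \cite{LegrasToninelli} before the appearance of shocks or for convex data, and by Lerouvillois and Toninelli \cite{LerouvilloisToninelli} for all times.

What survives when the medium is not uniform? Assiotis \cite{Assiotis} let the rate depend on the horizontal position, proved that the densely packed initial condition still gives a determinantal point process, and raised the question of asymptotics. For later developments see \cite{Assiotis2}, \cite{AssiotisFoster}, and for the particle systems at the edges of the array see \cite{KPS}, \cite{Petrov}. It is conjectured in \cite{Assiotis} that this determinantal method stops at rates which are a function of position plus a function of level. A general periodic, quasi-periodic or independent field of rates is not of this form.

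We know of three ways to obtain a hydrodynamic limit for a growing surface of dimension at least two. The first uses explicit stationary measures, as in \cite{LerouvilloisToninelli} and \cite{Zhang}; none are known for general rates. The second uses subadditivity, as in \cite{Seppalainen}; it produces a convex or concave speed of growth, which the present model never has. The third uses concentration of measure, as in the work of Garnier and Ziliotto \cite{GarnierZiliotto} and of Davini, Saona and Ziliotto \cite{DSZ} on oriented games; it needs an environment which is independent at large distances. Without convexity, ergodicity alone is in general insufficient. Ziliotto \cite{Ziliotto} constructed a Hamilton-Jacobi equation in a two-dimensional ergodic medium which does not homogenize, and Feldman and Souganidis \cite{FeldmanSouganidis} showed that a strict saddle point of the Hamiltonian is enough for such an example.

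In this paper we prove that the push-block dynamics nevertheless has a hydrodynamic limit in \emph{every} stationary ergodic environment bounded away from zero and infinity. We then study how the environment affects the speed of growth. Precise statements follow.

\subsection{Background and main results}

An interlacing array is a collection of non-negative integers $(x^n_k)_{1\le k\le n}$, $n\ge 1$, with
\begin{align*}
x^{n+1}_k\le x^n_k<x^{n+1}_{k+1}.
\end{align*}
We call $x^n_k$ the position of the particle with level $n$ and label $k$. The densely packed array is $x^n_k=k-1$.

\begin{defn}\textsf{Ergodic environment}. An ergodic environment is a random field $\lambda:\Z^2\to[\lambda_-,\lambda_+]$, with constants $0<\lambda_-\le\lambda_+<\infty$, whose law is invariant and ergodic under the translations of $\Z^2$.
\end{defn}

A periodic field is regarded as an ergodic environment by giving it a uniformly random shift.

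\begin{defn}\label{Dynamics}\textsf{Push-block dynamics in the environment $\lambda$}. Given $\lambda$, a particle $\mathsf{X}^n_k$ at position $x$ attempts to jump to $x+1$ at rate $\lambda(x,n)$, independently of the others.
\begin{itemize}
\item (\textsf{Blocking}) Nothing happens if $k<n$ and $\mathsf{X}^{n-1}_k=x$.
\item (\textsf{Pushing}) Otherwise, take the largest $r\ge0$ such that $\mathsf{X}^{n+i}_{k+i}=x+i$ for all $0\le i\le r$, allowing $r=\infty$. All of these particles move one step to the right.
\end{itemize}
\end{defn}

The first $N$ levels evolve autonomously, so the process is well defined from any array. The model of \cite{Assiotis} is the case $\lambda(x,n)=\lambda(x)$. We describe the state by the height function
\begin{align*}
h_t(x,n)=\#\{k:\mathsf{X}^n_k(t)\le x\},
\end{align*}
set to $0$ if $x<0$ or $n\le0$. It is non-increasing in $t$. Interlacing says exactly that its increments in the directions $(1,0)$, $(0,1)$ and $(1,1)$ lie in $\{0,1\}$. The macroscopic slopes therefore lie in
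\begin{align*}
\Delta=\{\rho\in\R^2:\rho_1\ge0,\ \rho_2\ge0,\ \rho_1+\rho_2\le1\}.
\end{align*}
A \emph{profile} is a Lipschitz function on $[0,\infty)^2$ which vanishes on the two axes and has gradient in $\Delta$ almost everywhere. The speed of the homogeneous model \cite{BF} is
\begin{align}\label{HomSpeed}
\sv_1(\rho)=\frac{1}{\pi(\cot\pi\rho_1+\cot\pi\rho_2)},
\end{align}
understood as $0$ if $\rho_1\rho_2=0$ and as $\infty$ on the rest of the boundary of $\Delta$.

A $C^1$ function $\psi(t,\xi)$ \emph{touches} $u(t,\xi)$ from above (below) at a point of $(0,\infty)^3$ if $u-\psi$ has a local maximum (minimum) there. We call $\nabla_\xi\psi$ and $-\partial_t\psi$ at that point its \emph{slope} and \emph{speed}.

\begin{defn}\label{Solution}\textsf{Viscosity solution}. Let $\sv:\Delta\to[0,\infty]$ and let $\phi$ be a profile. A solution of
\begin{align}\label{HJ}
\partial_tu+\sv(\nabla u)=0,\qquad u(0,\cdot)=\phi,
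\end{align}
is a continuous function $u$ on $[0,\infty)^3$ with initial value $\phi$, which is non-increasing in $t$, is a profile for each $t$, and satisfies the following.
\begin{itemize}
\item If $\psi$ touches $u$ from above with slope $\rho$ and speed $c$, then $c\ge\sv(\rho)$.
\item If $\psi$ touches $u$ from below with slope $\rho$ and speed $c$, and $\rho_1+\rho_2<1$, then $c\le\sv(\rho)$.
\end{itemize}
\end{defn}

In both cases $\rho\in\Delta$ and $c\ge0$ automatically. The restriction in the second case reflects the blow-up of the speed on the side $\rho_1+\rho_2=1$. Our main result is the following.

\begin{thm}\label{MainTheorem}
Let $\lambda$ be an ergodic environment. There is a function $\sv_\lambda:\Delta\to[0,\infty]$, depending only on the law of $\lambda$, with the following properties.
\begin{enumerate}[(i)]
\item It is non-decreasing in each coordinate, Lipschitz on $\Delta\cap\{\rho_1+\rho_2\le1-\delta\}$ for each $\delta>0$, and $\lambda_-\sv_1\le\sv_\lambda\le\lambda_+\sv_1$.
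\item For every profile $\phi$, equation (\ref{HJ}) with $\sv=\sv_\lambda$ has a unique solution $u$.
\item For almost every $\lambda$, the dynamics from all initial arrays can be coupled so that the following holds almost surely. Whenever $h^L$, $L\ge1$, are height processes with $L^{-1}h^L_0(\lfloor L\xi\rfloor)\to\phi(\xi)$ for all $\xi$, we have
\begin{align*}
\frac1Lh^L_{Lt}(\lfloor L\xi\rfloor)\longrightarrow u(t,\xi)\quad\textnormal{as }L\to\infty,
\end{align*}
uniformly on compact subsets of $[0,\infty)^3$.
\end{enumerate}
\end{thm}

\begin{rmk}
The densely packed array has $\phi(\xi)=\min(\xi_1,\xi_2)$, so it has a deterministic limit shape in every ergodic environment. By (i), $\sv_\lambda$ vanishes on two sides of $\Delta$, is positive and finite inside, and is unbounded. Hence it is neither convex nor concave.
\end{rmk}

For the determinantal model we can identify the speed. Below, $\operatorname{arccot}$ takes values in $(0,\pi)$.

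\begin{thm}\label{ExplicitTheorem}
Let $\lambda(x,n)=\lambda(x)$ be an ergodic environment and let $\nu$ be the law of $\lambda(0)$. For $\rho$ in the interior of $\Delta$, the speed $\sv_\lambda(\rho)$ is the unique $c>0$ with
\begin{align}\label{ExplicitSpeed}
\pi\rho_1=\int\operatorname{arccot}\Big(\frac{a}{\pi c}-\cot\pi\rho_2\Big)\,\nu(da).
\end{align}
The function $\sv_\lambda$ is real analytic there and satisfies $\det D^2\sv_\lambda\le0$.
\end{thm}

In Wolf's classification a growth model is anisotropic at slopes where the Hessian of its speed has determinant at most zero, and isotropic where the determinant is positive. Inhomogeneities of the kind in \cite{Assiotis} thus keep the model anisotropic. General ones need not.

\begin{thm}\label{IsotropicTheorem}
There is a periodic environment $\lambda$, taking two values and depending only on $3x-n$, and a quadratic polynomial $q$ with positive definite Hessian, such that $\sv_\lambda-q$ has a local minimum in the interior of $\Delta$.
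\end{thm}

\begin{rmk}
Toninelli \cite[Section 2.1]{ToninelliICM} noted that he knew of no growth model in which the sign of this determinant depends on the slope. Theorem \ref{IsotropicTheorem} provides one, in a form that does not presuppose smoothness. Indeed, if $\sv_\lambda$ is $C^2$, the determinant is positive at the point in the theorem, and it cannot be positive everywhere since $\sv_\lambda$ is neither convex nor concave. We do not prove that $\sv_\lambda$ is $C^2$, and we make no claim about fluctuations.
\end{rmk}

A jump is specified by three integers: position, level and label. The last result shows that in Theorem \ref{MainTheorem} the rates cannot be allowed to depend on all three.

\begin{thm}\label{CounterTheorem}
Let $\mathsf{X}^n_k$ attempt to jump from $x$ at rate $\lambda(x,n,k)$. There exist a stationary ergodic field $\lambda:\Z^3\to[1/2,2]$, a deterministic initial array whose rescaled height function converges to a profile, and a point $(t,\xi)$, such that almost surely $L^{-1}h_{Lt}(\lfloor L\xi\rfloor)$ does not converge.
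\end{thm}

\subsection{Intermediate results and strategy of proof}

The times at which particles leave sites satisfy a min-max recursion on $\Z^3$, which is an oriented percolation game in the sense of \cite{GarnierZiliotto}. We run this recursion with $x+n$ in the role of time. The core of the paper is Proposition \ref{PlanarProp}, which says that planar data remain planar up to a sublinear error. Its proof has two parts.

First, we remove a dimension. The environment does not depend on the label, and given the environment the waiting times are independent. We show that making the waiting times periodic in the label, with a large period $m$, changes the solution by only $O(m^{-1/2}\log^2m)$ per unit distance. This rests on a martingale estimate along layers, as in \cite{GarnierZiliotto}, but here it is applied with the environment frozen.

Second, the periodic model lives on a planar graph, up to an error depending only on $m$. Taking limits of empirical measures produces stationary solutions for some set of slopes, which may have gaps. We follow Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS1}, \cite{BGRS2}, who treated one-dimensional attractive systems, in showing that the evolution is linear across each gap. Their argument uses an exact ordering of the gradients of two solutions, which we do not have. Its replacement is Lemma \ref{DropLemma}, a coarse form of the principle that the number of oscillations cannot increase in one dimension, cf.\ \cite{Matano}.

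In Section 4 we pass from planar to general data by the usual argument for monotone evolutions \cite{BarlesSouganidis}, \cite{Rezakhanlou}. Working with passage times lets us include the slopes at which the speed is infinite. Section 5 contains the proofs of the other three theorems. The first is a standard saddle point analysis, as in \cite{OkounkovReshetikhin} and \cite{BF}, of the kernel of \cite{Assiotis}. The other two use layered environments, and the last adapts the idea of \cite{Ziliotto}, \cite{FeldmanSouganidis}.

\section{Passage times for inhomogeneous space push-block dynamics}

In this section $\lambda:\Z^3\to[\lambda_-,\lambda_+]$ is an arbitrary deterministic field, which may depend on the label.

\subsection{The recursion}

We write $p=(s,k)\in\Z^3$, where $s=(x,n)$ is called the site, and
\begin{align*}
y=x-n,\qquad z=x+n,\qquad |p|=\max\{|x|+|n|,|k|\}.
\end{align*}
A \emph{layer} is a level set of $z$. Let $\se_1=(1,0,0)$, $\se_2=(0,1,0)$ and $\se_3=(1,1,1)$. Take independent standard exponential variables $\mathcal{E}(p)$ and define the \emph{weights} $w(p)=\mathcal{E}(p)/\lambda(p)$. For $c\ge0$ put
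\begin{align*}
(\Phi_cT)(p)=\min\big\{T(p-\se_3),\ \max\{T(p-\se_1),T(p-\se_2)\}+c\,w(p)\big\}.
\end{align*}

\begin{lem}\label{PassageLemma}
Given an initial array, define $T(s,k)=\infty$ for $k\le0$, $T(s,k)=0$ for $k>h_0(s)$, and $T=\Phi_1T$ at all other points. There is a version of the dynamics such that, for all $t\ge0$ and $(s,k)\in\Z^3$,
\begin{align}\label{Duality}
T(s,k)\le t\iff h_t(s)<k.
\end{align}
\end{lem}

\begin{proof}
For $1\le k\le h_0(x,n)$, relation (\ref{Duality}) identifies $T(x,n,k)$ with the time at which $\mathsf{X}^n_k$ leaves $x$. This particle is at $x$ and unblocked from time $\max\{T(x-1,n,k),T(x,n-1,k)\}$ until it leaves. By lack of memory, we may take the time from then until its next attempt to be $w(x,n,k)$. It leaves earlier exactly if it is pushed. That happens when $\mathsf{X}^{n-1}_{k-1}$ reaches $x$, at time $T(x-1,n-1,k-1)$.
\end{proof}

Using the same weights for all initial arrays gives the coupling in Theorem \ref{MainTheorem}.

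For $f:\Z^3\to\R$ and $j\in\Z$, let $\sS^c_jf$ be the function which equals $f$ on $\{z\le j\}$ and solves $T=\Phi_cT$ on $\{z>j\}$. A \emph{path} is a sequence of points with steps $-\se_1$, $-\se_2$ or $-\se_3$. Steps of the first two kinds are \emph{paid}. The weight $W$ of a path is the sum of $w(p)$ over the points $p$ from which it makes a paid step.

For $z(p)>j$, the \emph{base} $B_j(p)$ is the set of points at which paths from $p$ first enter $\{z\le j\}$. The \emph{cone} is the set of points they visit before that. On the base $z\in\{j-1,j\}$, and $y,k$ differ from their values at $p$ by at most $z(p)-j$.

The map $\Phi_c$ is non-decreasing in $T$ and in the weights, and commutes with adding constants. Hence
\begin{align}\label{Comparison}
\sS^c_jf(p)-\sS^c_jg(p)\le\max_{B_j(p)}(f-g).
\end{align}
Likewise, if $T\le\Phi_cT$ on the cone, then $T(p)\le\sS^c_jT(p)$.

\begin{lem}\label{StrategyLemma}
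For $c,c'\ge0$ and $z(p)>j$, there is a path from $p$ to some $p'\in B_j(p)$ whose weight satisfies
\begin{align*}
\sS^c_jf(p)\ge f(p')+cW,\qquad \sS^{c'}_jf(p)\le f(p')+c'W.
\end{align*}
\end{lem}

\begin{proof}
Let $T=\sS^c_jf$ and $T'=\sS^{c'}_jf$. At a point $\tilde p$ with $T(\tilde p)=T(\tilde p-\se_3)$, step by $-\se_3$ and note that $T'(\tilde p)\le T'(\tilde p-\se_3)$. Otherwise step by $-\se_i$, where $i\in\{1,2\}$ maximizes $T'(\tilde p-\se_i)$. Then $T(\tilde p)\ge T(\tilde p-\se_i)+cw(\tilde p)$ and $T'(\tilde p)\le T'(\tilde p-\se_i)+c'w(\tilde p)$. Add these inequalities along the path.
\end{proof}

\subsection{Two estimates}

\begin{lem}\label{PathLemma}
There are $\kappa,C>0$, depending only on $\lambda_\pm$, such that almost surely the following holds for all large $L$. Every path with at most $L$ steps which starts in $\{|p|\le L\}$ and has $r$ paid steps satisfies
\begin{align*}
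\kappa r^2/L-1\le W\le CL.
\end{align*}
\end{lem}

\begin{proof}
There are $O(L^33^L)$ such paths, and each has $\E e^{\lambda_-W/2}\le2^L$. This gives the upper bound. The lower bound is trivial for $r\le\sqrt L$ if $\kappa\le1$. For larger $r$ there are $O(L^4)(2eL/r)^r$ paths with $r$ paid steps, and for each of them
\begin{align*}
\Pb(W\le\kappa r^2/L)\le\frac{(\lambda_+\kappa r^2/L)^r}{r!}\le(e\lambda_+\kappa r/L)^r.
\end{align*}
Choose $\kappa\le1$ with $2e^2\lambda_+\kappa\le1/2$ and apply the Borel-Cantelli lemma.
\end{proof}

If $\lambda$ does not depend on the label, we also consider the \emph{periodized weights} $w^{(m)}(s,k)=w(s,k\bmod m)$. We write $\sS^{c,m}_j$ for the corresponding solution operator.

Given $m$, $j$, $c$ and a deterministic $f$, define a deterministic function $\bar T$ by averaging after every $m$ layers. Namely, $\bar T=f$ on $\{z\le j\}$ and, for $i\ge0$,
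\begin{align}\label{Averaged}
\bar T(p)=\E\big[\sS^c_{j+im}\bar T(p)\big],\qquad j+im<z(p)\le j+(i+1)m.
\end{align}

\begin{lem}\label{BlockLemma}
There are $C,m_0$, depending only on $c$ and $\lambda_-$, such that the following holds with $\delta_m=Cm^{-1/2}\log^2m$. For $m\ge m_0$, $z(p)\ge j$ and $R\ge0$,
\begin{align*}
\Pb\Big(|\sS^c_jf(p)-\bar T(p)|>\delta_m\,(z(p)-j+m)+R\Big)\le2e^{-R/\sqrt m}.
\end{align*}
If $\lambda$ does not depend on the label, the same bound holds for $\sS^{c,m}_jf$, with the same $\bar T$.
\end{lem}

\begin{proof}
Let $j'=j+im$ and $j'<z(p)\le j'+m$. The cone of $p$ above layer $j'$ contains at most $m$ consecutive labels. So the weights in it have the same joint law in the two models. In both models different layers are independent. The rest of the proof uses only these facts.

For deterministic $g$, put $\Psi(g)=\E[\sS^c_{j'}g(p)]$. Reveal the at most $m$ layers of the cone one at a time. Let $M$ be the largest weight in a given layer of the cone; it is a maximum of $O(m^2)$ exponentials. Changing the weights in that layer by at most $a$ changes $\sS^c_{j'}g(p)$ by at most $ca$. The corresponding martingale difference $d$ therefore satisfies $|d|\le Y:=c(M+\E M)$, and $Y$ is independent of the earlier layers. For $\beta=\pm m^{-1/2}$ and large $m$, the conditional expectation of $e^{\beta d}$ is at most
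\begin{align*}
1+\beta^2\E\big[Y^2e^{|\beta|Y}\big]\le1+Cm^{-1}\log^2m.
\end{align*}
Thus $\E\exp\big(\beta(\sS^c_{j'}g(p)-\Psi(g))\big)\le e^{C\log^2m}$, uniformly in $g$.

Now let $T$ be the solution in either model, and write
\begin{align*}
T(p)-\bar T(p)=\big[T(p)-\Psi(T)\big]+\big[\Psi(T)-\Psi(\bar T)\big].
\end{align*}
By (\ref{Comparison}), the second bracket lies between the minimum and the maximum of $T-\bar T$ on $B_{j'}(p)$. Conditioning on the layers up to $j'$ gives
\begin{align*}
\E e^{\beta(T-\bar T)(p)}\le e^{C\log^2m}\sum_{p'\in B_{j'}(p)}\E e^{\beta(T-\bar T)(p')}.
\end{align*}
The base has $O(m^2)$ points, so by induction the left side is at most $e^{C'(i+1)\log^2m}$. Markov's inequality completes the proof.
\end{proof}

\section{Planar data in an ergodic environment}

Now $\lambda$ is an ergodic environment, independent of $\mathcal{E}$, and almost sure statements refer to their joint law. For a slope $\rho$ we write $\theta=\rho_1-\rho_2$ and $\sigma=\rho_1+\rho_2$, so that $\Delta=\{|\theta|\le\sigma\le1\}$. Let
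\begin{align*}
f_\rho(p)=f_{\theta,\sigma}(p)=\rho_1x+\rho_2n-k=\tfrac12(\theta y+\sigma z)-k.
\end{align*}

\begin{prop}\label{PlanarProp}
There is a deterministic continuous function $\Theta$ on $[-1,1]\times[0,\infty)$, with $|\theta|\le\Theta(\theta,c)\le1$, such that almost surely
\begin{align*}
\max_{j\ge0,\ |p|\le L}\big|\sS^c_jf(p)-f(p)\big|=o(L),\qquad f=f_{\theta,\Theta(\theta,c)},
\end{align*}
uniformly for $(\theta,c)$ in compact sets.
\end{prop}

\subsection{The periodized model}

Fix $c$ and $m$. In this subsection the recursion uses the weights $w^{(m)}$. They form an $\R_+^m$-valued field on $\Z^2$. This field is ergodic, being a factor of the product of an ergodic field and an independent identically distributed one.

Call $T:\Z^3\to\R$ \emph{admissible} if, for all $p=(s,k)$,
\begin{align}\label{Admissible}
\max\{T(p-\se_1),T(p-\se_2)\}\le T(p)\le T(p-\se_3),\qquad T(s,k+m)=T(s,k)-m.
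\end{align}
For such $T$ put
\begin{align*}
\hat T(s)=\frac1m\sum_{k=0}^{m-1}\big(T(s,k)+k\big).
\end{align*}
We need three lemmas.

\begin{lem}\label{AdmissibleLemma}
For $|\theta|\le1$ the function $\sS^{c,m}_0f_{\theta,1}$ is admissible. If $T$ is admissible, the increments of $\hat T$ in the directions $(1,0)$, $(0,1)$, $(1,1)$ lie in $[0,1]$, and $|T(s,k)+k-\hat T(s)|\le m$.
\end{lem}

The next lemma bounds the large decreases of a difference of two solutions along a layer. For each $y\in\Z$ there is exactly one site with that value of $y$ and with $z\in\{-1,0\}$. For a function $D$ on sites, let $D_0(y)$ be its value there, and let
\begin{align*}
M_D(y)=\sup_{y'\ge y}\big(D_0(y)-D_0(y')\big).
\end{align*}

\begin{lem}\label{DropLemma}
Let $T,T'$ be admissible and solve the recursion on $\{z\ge1\}$. Let $D=\hat T-\hat T'$ and $K\ge16m$. Let $a_1<b_1\le a_2<b_2\le\cdots$ be finitely many sites of one layer, ordered by $y$, with $1\le z\le L$ and $|y|\le L$. Then
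\begin{align*}
\sum_i\big(D(a_i)-D(b_i)-K\big)\le2\,\#\{y:|y|\le2L,\ M_D(y)\ge K/4\}.
\end{align*}
\end{lem}

\begin{lem}\label{PeriodicLemma}
For each $\theta\in[-1,1]$ there is a constant $\Theta_m\in[|\theta|,1]$ such that almost surely
\begin{align*}
\sS^{c,m}_0f_{\theta,1}=f_{\theta,\Theta_m}+o(L)\quad\textnormal{uniformly on }\{|p|\le L,\ z\ge-1\}.
\end{align*}
\end{lem}

We deduce the proposition from these and then prove them.

\begin{proof}[Proof of Proposition \ref{PlanarProp}]
Fix $\theta,c$ and let $T=\sS^c_0f_{\theta,1}$. Apply Lemma \ref{BlockLemma} conditionally on $\lambda$, with $R=\sqrt L$. A union bound and the Borel-Cantelli lemma give, almost surely,
\begin{align*}
\limsup_{L\to\infty}\frac1L\max_{|p|\le L}\big|T(p)-\sS^{c,m}_0f_{\theta,1}(p)\big|\le2\delta_m.
\end{align*}
By Lemma \ref{PeriodicLemma} the numbers $\Theta_m$ form a Cauchy sequence. Their limit $\Theta(\theta,c)$ satisfies
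\begin{align}\label{FromZero}
T=f_{\theta,\Theta(\theta,c)}+o(L)\quad\textnormal{uniformly on }\{|p|\le L,\ z\ge-1\}.
\end{align}
By (\ref{Comparison}) and Lemmas \ref{StrategyLemma} and \ref{PathLemma}, the functions $(\theta,c)\mapsto T(p)/L$, $|p|\le L$, are uniformly Lipschitz for large $L$. Hence $\Theta$ is Lipschitz, and (\ref{FromZero}) extends from rational parameters to all parameters, uniformly on compact sets. Finally, $T=\sS^c_jT$ for $j\ge0$, so (\ref{Comparison}) and (\ref{FromZero}) give the statement for every $j\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{AdmissibleLemma}]
The function $f_{\theta,1}$ is admissible, and the recursion preserves periodicity. Suppose the inequalities in (\ref{Admissible}) hold below the layer of $p$. Then for $i=1,2$,
\begin{align*}
T(p-\se_i)\le T(p-\se_i-\se_3)\le T(p-\se_3),
\end{align*}
and the recursion gives the inequalities at $p$.

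For admissible $T$, averaging (\ref{Admissible}) over $k$ gives the bounds on the increments of $\hat T$. Also
\begin{align*}
T(s,k)\le T(s-(1,1),k-1)\le T(s,k-1).
\end{align*}
So the $m$-periodic sequence $T(s,k)+k$ rises by at most $1$ at each step, and its oscillation is at most $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{DropLemma}]
Among all families in the given part of the layer, choose one which maximizes the sum and, subject to this, has the fewest pairs. We may assume it is not empty. Then
\begin{align}\label{Alternating}
D(a_i)-D(b_i)>K,\qquad D(a_{i+1})-D(b_i)>K.
\end{align}
Indeed, if the first inequality failed we could delete a pair. If the second failed we could replace two consecutive pairs by $(a_i,b_{i+1})$.

By monotonicity of the recursion, the value of $T-T'$ at a point with $z\ge1$ lies between its smallest and largest values at the three predecessors. So there is a path from $(a_i,0)$ to $\{z\le0\}$ along which $T-T'$ does not decrease. Similarly there is one from $(b_i,0)$ along which it does not increase. Lemma \ref{AdmissibleLemma} gives $|(T-T')(s,k)-D(s)|\le2m$. Thus $D\ge D(a_i)-4m$ at the sites of the first path, and $D\le D(b_i)+4m$ at the sites of the second.

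By (\ref{Alternating}), paths from consecutive members of the list $a_1,b_1,a_2,\dots$ share no site. Their projections to $\Z^2$ use edges in the directions $(1,0)$, $(0,1)$, $(1,1)$, and these edges form a planar graph. Since $z$ decreases along each path, the paths keep their order. The $y$-coordinates of their endpoints therefore satisfy $a_1'<b_1'<a_2'<\cdots$, and they lie in $[-2L,2L]$. Moreover,
\begin{align*}
d_i:=D_0(a_i')-D_0(b_i')\ge D(a_i)-D(b_i)-8m\ge K/2.
\end{align*}
The function $D_0$ is $1$-Lipschitz by Lemma \ref{AdmissibleLemma}. So each integer $y\in[a_i',a_i'+d_i/2]$ lies in $[a_i',b_i']$ and has $M_D(y)\ge d_i/2\ge K/4$. There are at least $d_i/2$ such integers. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{PeriodicLemma}]
\emph{Step 1: stationary solutions.} Consider pairs consisting of a weight field and an admissible function modulo additive constants. Translations of sites act on such pairs. A \emph{corrector} is an invariant ergodic law on pairs under which the weights have the law of $w^{(m)}$ and the function solves the recursion on all of $\Z^3$. Its slope $\rho'\in\Delta$ is the mean gradient of $\hat T'$, where $T'$ denotes the function. Almost surely under a corrector,
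\begin{align}\label{Sublinear}
\max_{|s|\le L}\big|\hat T'(s)-\hat T'(0)-\rho'\cdot s\big|=o(L).
\end{align}
Indeed, the rescaled functions are uniformly Lipschitz, and the ergodic theorem on rectangles identifies the gradient of any limit.

Let $\mathcal{R}$ be the set of pairs $(\theta',\sigma')$ given by slopes of correctors. The functions $x-k$ and $n-k$ solve the recursion for all weights, so $(\pm1,1)\in\mathcal{R}$. By sampling conditionally on the weights, we can realize any countable family of correctors with the same $w^{(m)}$. Applying (\ref{Comparison}) and (\ref{Sublinear}) at $p=(L,L,0)$ shows that
\begin{align*}
|\sigma'-\sigma''|\le|\theta'-\theta''|\qquad\textnormal{for }(\theta',\sigma'),(\theta'',\sigma'')\in\mathcal{R}.
\end{align*}
Hence the closure of $\mathcal{R}$ is the graph of a Lipschitz function $\Theta_m(\cdot)$ on a closed set $\mathcal{D}\subset[-1,1]$ containing $\pm1$. Extend this function affinely across each component of $[-1,1]\setminus\mathcal{D}$.

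Fix a countable family of correctors whose slopes are dense in $\mathcal{R}$, realized with the weights $w^{(m)}$. Let $T=\sS^{c,m}_0f_{\theta,1}$. If $\theta\in\mathcal{D}$, the lemma follows from (\ref{Comparison}) and (\ref{Sublinear}) by comparing $T$ with correctors for which $\theta'\to\theta$. So assume that $\theta$ lies in a component $(\theta_-,\theta_+)$ of the complement of $\mathcal{D}$.

\emph{Step 2: empirical measures.} Let $Q$ be a closed rectangle in $\{z>0\}\subset\R^2$ with rational corners and sides parallel to the axes. Let $\mu_L$ be the empirical distribution of the translates of $(w^{(m)},T)$ by the sites of $LQ$. By the ergodic theorem, almost surely its first marginal converges to the law of $w^{(m)}$. Admissible functions modulo constants form a compact set, so $(\mu_L)$ is tight.

Any limit point $\mu$ is translation invariant, and is supported on solutions of the recursion on all of $\Z^3$. Since $w^{(m)}$ is ergodic, almost every ergodic component of $\mu$ has the same first marginal, and so is a corrector. Write $\theta_*$ for the first coordinate of its point in $\mathcal{R}$, viewed as a random variable under $\mu$. We claim that almost surely, for all $Q$ and all limit points $\mu$,
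\begin{align}\label{Trapped}
\mu(\theta_-\le\theta_*\le\theta_+)=1.
\end{align}

\emph{Step 3: proof of the claim.} Let $T'$ be a corrector in our family with $\theta'\le\theta_-$, and let $D=\hat T-\hat T'$. By (\ref{Sublinear}), $D_0(y)/y\to(\theta-\theta')/2>0$ as $y\to\infty$. So $M_D(y)$ is almost surely finite. The sequence $M_D$ is stationary under $y\mapsto y+2$. Birkhoff's theorem, which needs no ergodicity in this direction, gives almost surely
\begin{align*}
\epsilon(K):=\lim_{L\to\infty}L^{-1}\#\{|y|\le L:M_D(y)\ge K/4\}\longrightarrow0\quad\textnormal{as }K\to\infty.
\end{align*}

Let $r\ge1$ and write $\nabla_rg(s)=r^{-1}\big(g(s+(r,-r))-g(s)\big)$. Split the sites of each layer of $LQ$ into $r$ classes modulo $(r,-r)$. In each class apply Lemma \ref{DropLemma}, with a fixed multiple of $L$ in place of $L$, to those pairs $(s,s+(r,-r))$ across which $D$ falls by more than $K$. Summing over the $r$ classes and the $O(L)$ layers, we obtain
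\begin{align*}
\limsup_{L\to\infty}\frac1{|LQ|}\sum_{s\in LQ}\big(\nabla_r\hat T'(s)-\nabla_r\hat T(s)\big)_+\le\frac Kr+C_Q\,\epsilon(K).
\end{align*}
By the ergodic theorem, the average of $|\nabla_r\hat T'-\theta'|$ over $LQ$ converges almost surely to its expectation $e_r$. Also $e_r\to0$ by (\ref{Sublinear}) and bounded convergence. Hence every limit point $\mu$ satisfies
\begin{align*}
\int\big(\theta'-\nabla_r\hat T(0)\big)_+\,d\mu\le\frac Kr+C_Q\,\epsilon(K)+e_r.
\end{align*}
Applying (\ref{Sublinear}) to the ergodic components shows that $\nabla_r\hat T(0)\to\theta_*$ $\mu$-almost surely. Let $r\to\infty$ and then $K\to\infty$ to get $\mu(\theta_*\ge\theta')=1$. Now let $\theta'$ approach $\theta_-$ within the family. The upper bound in (\ref{Trapped}) follows in the same way from correctors with $\theta'\ge\theta_+$ and $D=\hat T'-\hat T$.

\emph{Step 4: conclusion.} Since $\theta_*\in\mathcal{D}$, the claim forces $\theta_*\in\{\theta_-,\theta_+\}$. So the mean slope under $\mu$ lies on the segment joining the two points $(\theta_\pm,\Theta_m(\theta_\pm))$.

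Let $U$ be a locally uniform subsequential limit of $L^{-1}\hat T(\lfloor L\xi\rfloor)$ on $\{z\ge0\}$. The average of $\nabla U$ over each $Q$ is the mean slope of some limit point $\mu$. Therefore $\nabla U$ lies on that segment almost everywhere. If $b$ is the derivative of $\Theta_m(\cdot)$ on $(\theta_-,\theta_+)$, this says that the Lipschitz function
\begin{align*}
U-\tfrac12\big(\theta y+\Theta_m(\theta)z\big)
\end{align*}
is annihilated by $\partial_z-b\,\partial_y$. It vanishes on $\{z=0\}$, hence everywhere. Together with Lemma \ref{AdmissibleLemma}, this proves the lemma with $\Theta_m=\Theta_m(\theta)$.
\end{proof}

\subsection{The speed function}

A solution for the weights $cw$, divided by $c$, is a solution for the weights $w$. By (\ref{Duality}), the passage times $f_\rho/c$ describe a plane of slope $\rho$ moving at speed $c$. We accordingly define
\begin{align}\label{SpeedDefinition}
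\sv_\lambda(\rho)=\inf\{c\ge0:\Theta(\theta,c)\ge\sigma\}.
\end{align}

\begin{lem}\label{SpeedLemma}
The function $\Theta$ is $1$-Lipschitz in $\theta$, satisfies $\Theta(\theta,0)=|\theta|$, and
\begin{align}\label{Strict}
\Theta(\theta,c)-\Theta(\theta,c')\ge\frac\kappa2(c-c')\big(1-\Theta(\theta,c)\big)^2,\qquad c>c'\ge0.
\end{align}
The function $\sv_\lambda$ is non-decreasing in each coordinate. It is finite and Lipschitz on $\Delta\cap\{\sigma\le1-\delta\}$, with a constant depending only on $\delta$ and $\lambda_\pm$.
\end{lem}

\begin{proof}
Take $L$ even and $p=(L/2,L/2,0)$, so that $\sS^c_0f_{\theta,1}(p)=\Theta(\theta,c)L/2+o(L)$. The Lipschitz bound in $\theta$ follows from (\ref{Comparison}). For $c=0$ the function $f_{\theta,|\theta|}$ solves the recursion, so $\Theta(\theta,0)=|\theta|$.

Consider the path of Lemma \ref{StrategyLemma} for $f=f_{\theta,1}$, and let $r$ be its number of paid steps. The function $f$ is unchanged by a step $-\se_3$ and falls by at most $1$ on a paid step. Thus $\sS^c_0f(p)\ge f(p')\ge L/2-r$, which gives $r\ge(1-\Theta(\theta,c))L/2+o(L)$. Also $\sS^c_0f(p)-\sS^{c'}_0f(p)\ge(c-c')W$. Lemma \ref{PathLemma} now gives (\ref{Strict}).

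The quantity $\sigma-\Theta(\theta,c)$ is non-decreasing in $\rho_1$ and $\rho_2$, hence so is $\sv_\lambda$. By (\ref{Strict}), $\Theta(\theta,c)\to1$ as $c\to\infty$, and for $\sigma<1$ the number $\sv_\lambda(\rho)$ is the unique $c$ with $\Theta(\theta,c)=\sigma$. If $\sv_\lambda(\rho)>\sv_\lambda(\rho')$ and $\sigma,\sigma'\le1-\delta$, then (\ref{Strict}) yields
\begin{align*}
\tfrac12\kappa\delta^2\big(\sv_\lambda(\rho)-\sv_\lambda(\rho')\big)\le\sigma-\sigma'+|\theta-\theta'|.
\end{align*}
This is the Lipschitz bound.
\end{proof}

By monotonicity in the weights, increasing the rates cannot decrease $\sv_\lambda$. Multiplying all rates by a constant multiplies $\sv_\lambda$ by that constant.

\section{The hydrodynamic limit}

The first two lemmas of this section allow the rates to depend on the label. We fix weights for which the conclusion of Lemma \ref{PathLemma} holds. For height processes $h^L$ built from these weights, put $u_L(t,\xi)=L^{-1}h^L_{Lt}(\lfloor L\xi\rfloor)$. Inequalities between slopes are understood coordinatewise, and strict ones are strict in both coordinates.

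\begin{defn}
A slope $\rho\in\R^2$ is \emph{$c$-fast} along a sequence $L\to\infty$ if, for every $A>0$,
\begin{align*}
\sS^c_jf_\rho(p)\le f_\rho(p)+o(L)\quad\textnormal{uniformly in }j\ge0,\ |p|\le AL.
\end{align*}
It is \emph{$c$-slow} if instead $\sS^c_jf_\rho(p)\ge f_\rho(p)-o(L)$.
\end{defn}

If $\rho'\ge\rho$, then $f_{\rho'}-f_\rho$ does not increase along paths. So by (\ref{Comparison}), being fast is preserved when $\rho$ increases or $c$ decreases. Being slow is preserved under the opposite changes.

\begin{lem}\label{CompactLemma}
Every subsequence of $(u_L)$ has a locally uniformly convergent subsequence. Each limit is non-increasing in $t$ and is a profile for each $t$. On each compact set the limits have a common deterministic modulus of continuity.
\end{lem}

\begin{lem}\label{TouchLemma}
Let $u_L\to u$ locally uniformly along a sequence, and let $\psi$ touch $u$ with slope $\rho$ and speed $c$.
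\begin{enumerate}[(a)]
\item If $\psi$ touches from above and $c'>c$, then no $\rho'<\rho$ is $c'$-fast along that sequence.
\item If $\psi$ touches from below and $c>0$, then no $\rho'>\rho$ is $c$-slow along that sequence.
\end{enumerate}
\end{lem}

\begin{lem}\label{UniqueLemma}
If $\sv$ is non-decreasing in each coordinate, then (\ref{HJ}) has at most one solution.
\end{lem}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Work on the event where the conclusions of Lemma \ref{PathLemma} and Proposition \ref{PlanarProp} hold. By Fubini's theorem it has conditional probability one for almost every $\lambda$. On this event the slope with coordinates $(\theta,\Theta(\theta,c))$ is both $c$-fast and $c$-slow, for all $\theta$ and $c$.

Let $u$ be a subsequential limit given by Lemma \ref{CompactLemma}. Suppose $\psi$ touches $u$ from above with $c<\sv_\lambda(\rho)$, and choose $c'$ strictly between these two numbers. Then $\Theta(\theta,c')<\sigma$, contradicting Lemma \ref{TouchLemma}(a). Suppose next that $\psi$ touches from below with $\sigma<1$ and $c>\sv_\lambda(\rho)$. Then $\Theta(\theta,c)>\sigma$ by (\ref{Strict}), contradicting Lemma \ref{TouchLemma}(b). So $u$ solves (\ref{HJ}). By Lemma \ref{UniqueLemma} the whole sequence converges, which proves (iii).

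Every profile $\phi$ arises from some sequence of arrays. For example, take those with height functions
\begin{align*}
\max\Big\{\Big\lfloor L\phi\Big(\frac{x+1}L,\frac nL\Big)\Big\rfloor,\ \min\{n,(x+1-L^2)_+\}\Big\}.
\end{align*}
This gives existence in (ii). The first two assertions of (i) are in Lemma \ref{SpeedLemma}. The bounds in (i) follow from monotonicity in the rates once the speed for $\lambda\equiv1$ is identified with (\ref{HomSpeed}). That is the case $\nu=\delta_1$ of Theorem \ref{ExplicitTheorem}, whose proof does not use these bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{CompactLemma}]
The spatial increments of $h_t$ give everything except continuity in time. Let $t<t'$, let $s=(x,n)$ satisfy $x+n\le L$, and suppose $h_t(s)>h_{t'}(s)$. The point $p=(s,h_{t'}(s)+1)$ has $t<T(p)\le t'$.

From $p$ follow steps which realize the recursion, and stop at the last point where $T>t$. This path has at most $L$ steps and weight $W\le t'-t$. Along it, the quantity $h_t(\cdot)-k$ does not decrease on a step $-\se_3$ and decreases by at most one on a paid step. By (\ref{Duality}), one more step would make it negative. So the path has at least $h_t(s)-h_{t'}(s)-1$ paid steps. Lemma \ref{PathLemma} gives, for large $L$,
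\begin{align*}
h_t(s)-h_{t'}(s)\le1+\sqrt{L(t'-t+1)/\kappa}.
\end{align*}
Use this with $AL$ in place of $L$, for each integer $A$, and apply the Arzel\`a-Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{TouchLemma}]
Let $(t_0,\xi_0)$ be the touching point, let $k_0=u(t_0,\xi_0)$, and let $T$ denote the passage times of $h^L$.

(a) Suppose the contrary. By monotonicity, $\rho'=\rho-3\gamma(1,1)$ is $c'$-fast for some $\gamma\in(0,1)$. Put
\begin{align*}
g(p)=c'Lt_0+f_\rho\big(p-L(\xi_0,k_0)\big),\qquad T'=c'\min\{T,Lt_0\}.
\end{align*}
We claim that for small $\delta$, and then large $L$,
\begin{align}\label{NearTouch}
T'\le g+\gamma\delta L\quad\textnormal{on }\{|p-L(\xi_0,k_0)|\le3\delta L\}.
\end{align}
This is trivial where the right side is at least $c'Lt_0$. At any other point $p=L(\xi,\tilde k)$, write the right side as $c'Lt$, so that $0<t_0-t=O(\delta)$. Since $\psi$ touches from above and $c<c'$,
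\begin{align*}
u(t,\xi)\le k_0+\rho\cdot(\xi-\xi_0)+c'(t_0-t)+o(\delta)=\tilde k-\gamma\delta+o(\delta).
\end{align*}
Uniform convergence and (\ref{Duality}) give $T(p)\le Lt$, which proves (\ref{NearTouch}).

We have $T\le\Phi_1T$ everywhere by Lemma \ref{PassageLemma}. As the weights are non-negative, also $T'\le\Phi_{c'}T'$. Let $p$ be a lattice point nearest to $L(\xi_0,k_0-\gamma\delta)$ and let $j=z(p)-\lfloor\delta L\rfloor$, which is positive for small $\delta$. Since $f_\rho=f_{\rho'}+3\gamma z$ and $\rho'$ is $c'$-fast, we have $\sS^{c'}_jg(p)\le g(p)-3\gamma\delta L+o(L)$. Therefore
\begin{align*}
T'(p)\le\sS^{c'}_jg(p)+\gamma\delta L\le c'Lt_0-\gamma\delta L+o(L).
\end{align*}
So $T(p)<Lt_0$ for large $L$. By (\ref{Duality}) this gives $u(t_0,\xi_0)\le k_0-\gamma\delta$, a contradiction.

(b) Suppose $\rho+3\gamma(1,1)$ is $c$-slow for some $\gamma\in(0,1)$, and define $g$ as above with $c'=c$. The same computation gives $cT\ge g-\gamma\delta L>0$ on the set in (\ref{NearTouch}). Wherever $T>0$ we have $T=\Phi_1T$, with both sides infinite if $k\le0$. At a lattice point $p$ nearest to $L(\xi_0,k_0+\gamma\delta)$, with $j$ as before, we obtain
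\begin{align*}
cT(p)\ge\sS^c_jg(p)-\gamma\delta L\ge cLt_0+\gamma\delta L-o(L).
\end{align*}
Hence $u(t_0,\xi_0)\ge k_0+\gamma\delta$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{UniqueLemma}]
Let $u,u'$ be solutions with $u>u'$ somewhere. For $A$ large and $\eta>0$ small, the function
\begin{align*}
u(t,\xi)-u'(t',\xi')-\frac{\eta}{A-t}-\frac{\eta}{A-\xi_1-\xi_2}-\frac{|t-t'|^2+|\xi-\xi'|^2}{\epsilon},
\end{align*}
restricted to $t<A$ and $\xi_1+\xi_2<A$, has a maximum which is bounded below by a positive constant independent of $\epsilon$. The two solutions agree on the boundary of $[0,\infty)^3$. So for small $\epsilon$ both maximizing points are interior.

We thus obtain a function touching $u$ from above with slope $\rho$ and speed $c$, and one touching $u'$ from below with slope $\rho'$ and speed $c'$. The terms with $\eta$ give $c<c'$ and $\rho'<\rho$. In particular $\rho_1'+\rho_2'<1$. Then $c'\le\sv(\rho')\le\sv(\rho)\le c$, which is impossible.
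\end{proof}

\section{Computation of the speed and examples}

\subsection{The determinantal model}

We use the following special case of the main theorem of \cite{Assiotis}. Let the rates $\lambda(x)$ be bounded away from $0$ and $\infty$, and start from the densely packed array. Then the probability that level $n$ has a particle at $x$ at time $t$ is
\begin{align}\label{Kernel}
-\frac1{(2\pi \mathrm{i})^2}\oint d\zeta\oint d\omega\,\frac{\prod_{j=0}^{x-1}(\lambda(j)-\omega)}{\prod_{j=0}^{x}(\lambda(j)-\zeta)}\,e^{-t(\zeta-\omega)}\,\frac{\zeta^n-\omega^n}{\omega^n(\zeta-\omega)}.
\end{align}
Here $\omega$ runs over a small circle about $0$, and the $\zeta$-contour surrounds this circle and all the rates. Both contours are positively oriented.

\begin{proof}[Proof of Theorem \ref{ExplicitTheorem}]
The right side of (\ref{ExplicitSpeed}) has positive derivative in $c$ and increases from $0$ to $\pi(1-\rho_2)$. So the solution $c$ is unique, analytic in $\rho$ and continuous in $\nu$. By rounding the rates up and down and using monotonicity, it suffices to prove (\ref{ExplicitSpeed}) when $\nu$ has finite support.

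In (\ref{Kernel}) the term $-\omega^n$ in the numerator contributes nothing. After dropping it, we may move the $\zeta$-contour so that it surrounds only the rates, because the residue at $\zeta=\omega$ is regular at $\omega=0$. Put
\begin{align*}
F(\zeta)=\frac{\zeta^ne^{-t\zeta}}{\prod_{j=0}^x(\lambda(j)-\zeta)},\qquad
H_t(x,n)=-\frac1{(2\pi \mathrm{i})^2}\oint\oint\frac{F(\zeta)}{F(\omega)}\frac{d\omega\,d\zeta}{(\zeta-\omega)^2}.
\end{align*}
Then $H_t(-1,n)=0$ and $H_t(x,n)-H_t(x-1,n)$ equals (\ref{Kernel}). So $H_t(x,n)$ is the mean of $h_t(x,n)$ given $\lambda$. The three quantities $H_t(x,n)-H_t(x-1,n)$, $H_t(x,n+1)-H_t(x,n)$ and $-\partial_tH_t(x,n)$ equal
\begin{align*}
\mathsf{I}[g]=-\frac1{(2\pi \mathrm{i})^2}\oint\oint\frac{F(\zeta)}{F(\omega)}\frac{g(\omega)}{\zeta-\omega}\,d\omega\,d\zeta,
\end{align*}
with $g(\omega)=(\lambda(x)-\omega)^{-1}$, $\omega^{-1}$ and $1$ respectively.

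Let time, position and level, divided by $L$, tend to $(t,\xi_1,\xi_2)$. By the ergodic theorem, $L^{-1}\log|F|$ converges to
\begin{align*}
G(\zeta)=\xi_2\log|\zeta|-t\operatorname{Re}\zeta-\xi_1\int\log|a-\zeta|\,\nu(da),
\end{align*}
with all derivatives, away from $0$ and the atoms of $\nu$. Fix $\Omega$ in the upper half-plane such that $|\Omega|$ is not an atom. It is a critical point of $G$ if
\begin{align*}
\frac{\xi_2}{\Omega}+\xi_1\int\frac{\nu(da)}{a-\Omega}=t.
\end{align*}
The argument of the integral lies in $(0,\pi-\arg\Omega)$, so this holds for some $t,\xi_1,\xi_2>0$.

We now choose contours. On each circle $|\zeta|=r$, the function $G$ has positive second derivative with respect to $\cos\arg\zeta$. So it has a unique minimum point $\Gamma(r)$ on the closed upper semicircle, and $\Gamma$ is continuous. We have $\Gamma(|\Omega|)=\Omega$, and $\Omega$ is a non-degenerate saddle because $G$ is harmonic near it. Since $G$ is superharmonic away from $0$, the minimum $G(\Gamma(r))$ is concave in $\log r$. It has a non-degenerate local maximum at $r=|\Omega|$, so it is strictly smaller at every other $r$. Moreover, $\Gamma(r)=r$ for large $r$, and $G\to-\infty$ at $0$.

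Let the $\zeta$-contour follow $\Gamma$ inwards from a large radius, then a small circular arc to the positive axis, and then the mirror image of this path. It winds once about each atom. After a small perturbation it is piecewise smooth. Enlarge the $\omega$-circle to radius $|\Omega|$. The two contours then cross transversally at $\Omega$ and $\bar\Omega$, and elsewhere $G(\zeta)<G(\Omega)<G(\omega)$. Move the crossings slightly, to the nearby critical points of $\log|F|$. The double integral over these contours tends to zero, since the singularity $|\zeta-\omega|^{-1}$ is integrable. What remains is the residue at $\omega=\zeta$:
\begin{align*}
\mathsf{I}[g]=\frac1{2\pi \mathrm{i}}\int_{\bar\Omega}^{\Omega}g(\zeta)\,d\zeta+o(1),
\end{align*}
along a path crossing the real axis in $(0,\lambda_-)$.

The critical point is non-degenerate, so this argument applies uniformly near $(t,\xi)$, with $\Omega$ varying continuously. Sum the increments, using the ergodic theorem in $x$. We find that the limit shape $u$ of Theorem \ref{MainTheorem} is $C^1$ near $(t,\xi)$, with
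\begin{align}\label{Parametrization}
\partial_{\xi_1}u=-\frac1\pi\int\arg(a-\Omega)\,\nu(da),\qquad
\partial_{\xi_2}u=\frac{\arg\Omega}\pi,\qquad
-\partial_tu=\frac{\operatorname{Im}\Omega}\pi.
\end{align}
At such a point $-\partial_tu=\sv_\lambda(\nabla u)$. Taking $\Omega=\pi c(\cot\pi\rho_2+\mathrm{i})$ gives (\ref{ExplicitSpeed}) for a dense set of slopes, and then for all of them by continuity.

Finally, the three functions of $\Omega$ in (\ref{Parametrization}) are harmonic, and $\Omega\mapsto\rho$ is a homeomorphism onto the interior of $\Delta$. So $\sv_\lambda$ minus an affine function has no strict local extremum, and $\det D^2\sv_\lambda\le0$. The use of harmonicity to deduce the sign of this determinant goes back to \cite{BorodinToninelli}.
\end{proof}

\subsection{Layered environments}

On the cone $\mathcal{C}=\{\tau(\rho_1,\rho_2,-1):\tau>0,\ \rho\in\operatorname{int}\Delta\}$ define
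\begin{align*}
\mathsf{V}\big(\tau(\rho_1,\rho_2,-1)\big)=\tau\sv_1(\rho).
\end{align*}
The remaining two theorems rest on the following comparison with slowly varying rates.

\begin{lem}\label{LayerLemma}
Let $\mathbf{n}\in\R^3$, $\vartheta\in\R$, and let $\chi$ be $C^1$ and $1$-periodic. Suppose that
\begin{align*}
U(\mathbf{q})=f_\rho(\mathbf{q})+\chi(\mathbf{n}\cdot\mathbf{q}+\vartheta),\qquad\mathbf{q}\in\R^3,
\end{align*}
has gradient in $\mathcal{C}$ everywhere. Let $c,\epsilon>0$. For each sufficiently large $\ell$ there is a constant $C$ with the following property. If deterministic rates satisfy $\lambda(p)\mathsf{V}(\nabla U(p/\ell))\ge c$ for all $p\in\Z^3$, then
\begin{align*}
\Pb\Big(\sS^c_jf_\rho(p)-f_\rho(p)>\epsilon\,(z(p)-j)+R\Big)\le Ce^{-R/C},\qquad z(p)\ge j,\ R\ge0.
\end{align*}
If instead $\lambda(p)\mathsf{V}(\nabla U(p/\ell))\le c$ for all $p$, the same bound holds for $f_\rho-\sS^c_jf_\rho$. Neither the threshold for $\ell$ nor $C$ depends on $\vartheta$ or on the rates.
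\end{lem}

\begin{proof}
By monotonicity we may assume equality, so that $cw(p)=\mathsf{V}(\nabla U(p/\ell))\mathcal{E}(p)$. The gradient of $U$ ranges over a compact subset of $\mathcal{C}$.

First take an affine function whose gradient $P$ lies in this compact set, and solve the recursion with $cw$ replaced by $\mathsf{V}(P)\mathcal{E}$. By Proposition \ref{PlanarProp} for $\lambda\equiv1$ and Theorem \ref{ExplicitTheorem}, after at most $m$ layers the solution differs from the affine function by $o(m)$, uniformly in $P$. This also holds in expectation. Indeed, by Lemma \ref{StrategyLemma} the difference is at most a constant times $m$ plus the largest path weight, and the first estimate in the proof of Lemma \ref{PathLemma} gives uniform integrability.

Fix $m$ so large that this expected error is at most $\epsilon m/4$ and $\delta_m\le\epsilon/2$. Let $U_\ell=\ell U(\cdot/\ell)$. As $\ell\to\infty$, on each cone of depth $m$ and its base, $U_\ell$ becomes affine and the rates become constant, uniformly in the location. So for large $\ell$,
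\begin{align*}
\big|\E[\sS^c_{j'}U_\ell(p)]-U_\ell(p)\big|\le\epsilon m/2,\qquad j'<z(p)\le j'+m.
\end{align*}
Define $\bar T$ by (\ref{Averaged}) with $f=f_\rho$. Induction and (\ref{Comparison}) give
\begin{align*}
|\bar T(p)-U_\ell(p)|\le\ell\|\chi\|_\infty+\tfrac\epsilon2\,(z(p)-j+m).
\end{align*}
Since $|U_\ell-f_\rho|\le\ell\|\chi\|_\infty$, Lemma \ref{BlockLemma} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IsotropicTheorem}]
We place thin slow layers near an inflection point of a level curve of $\sv_1$. Use coordinates $(a,r)$ on slopes, defined by
\begin{align*}
\pi\rho(a,r)=\Big(\frac{2\pi}3+3a+r,\ \frac\pi6-a\Big),\qquad g(a,r)=\sv_1(\rho(a,r)).
\end{align*}

\emph{Step 1: two computations.} For $a\in[-\pi/6,\pi/18]$, the derivative $g_a(a,0)$ is a positive analytic function times
\begin{align*}
\sqrt3\sin(\pi/6-a)-\sin(2\pi/3+3a).
\end{align*}
This expression and its derivative vanish at $a=0$, and its second derivative is at least $9/2-\sqrt3$. So $g(\cdot,0)$ is strictly increasing on this interval, and as $a\to0$ we have $g_a\sim ba^2$ and $g_{aa}\sim2ba$ for some $b>0$.

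Let $\rho^*=\rho(0,0)=(2/3,1/6)$ and $\rho^\circ=\rho(-\pi/6,0)=(1/6,1/3)$. From (\ref{HomSpeed}),
\begin{align}\label{LogGradients}
\nabla\log\sv_1(\rho^*)=\frac\pi{\sqrt3}(2,6),\qquad\nabla\log\sv_1(\rho^\circ)=\frac\pi{\sqrt3}(3,1).
\end{align}
These two linear forms agree exactly on multiples of $(5,1)$. In that direction $\sv_1$ has positive second derivative at $\rho^\circ$. To see this, put $\varphi(e)=\cot(\pi/6+5e)+\cot(\pi/3+e)$. At $e=0$,
\begin{align*}
\varphi^3\cdot(1/\varphi)''=2\varphi'^2-\varphi\varphi''=\frac{8192}9-\frac{7232}9>0.
\end{align*}

\emph{Step 2: the limiting speed.} For small $\eta>0$, put $c_0=g(-\pi/6,0)$, $\Lambda_1=1$ and $\Lambda_2=c_0/g(\eta,0)$. For $(r,c)$ near $(0,c_0)$, let $a_1(r,c)$ and $a_2(r,c)$ be the solutions of
\begin{align*}
\Lambda_ig(a_i,r)=c
\end{align*}
near $-\pi/6$ and $\eta$ respectively. Differentiate along a straight line through $(0,c_0)$ with direction $(\dot r,\dot c)$. With the derivatives of $g$ taken at $(a_i,0)$, this gives
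\begin{align*}
\dot a_i=\frac{g}{g_a}\Big(\frac{\dot c}{c_0}-\frac{g_r}g\dot r\Big),\qquad
\ddot a_i=-\frac{g_{aa}\dot a_i^2+2g_{ar}\dot a_i\dot r+g_{rr}\dot r^2}{g_a}.
\end{align*}
Let $l=\dot c/c_0-(g_r/g)(0,0)\,\dot r$. By Step 1, as $\eta\to0$ the quadratic form $\eta^5\ddot a_2$ converges to $-b'l^2$ for some $b'>0$.

The form $\ddot a_1$ does not depend on $\eta$. Suppose $l=0$ and $(\dot r,\dot c)\neq0$. Since $g_a(0,0)=0$, both linear forms in (\ref{LogGradients}) take the value $\dot c/c_0$ on the change of slope corresponding to $(\dot a_1,\dot r)$. So that change is a non-zero multiple of $(5,1)$, and $\ddot a_1<0$ by Step 1.

It follows that $\ddot a_1-Mb'l^2$ is negative definite for a large constant $M$. Fix such an $M$, then a small $\eta$, and put $\alpha=M\eta^5\in(0,1)$. The function
\begin{align*}
\bar a=(1-\alpha)a_1+\alpha a_2
\end{align*}
then has negative definite Hessian at $(0,c_0)$, and $\partial_c\bar a>0$. Define $\sv_\infty$ locally by $\sv_\infty\big(\rho(\bar a(r,c),r)\big)=c$. Implicit differentiation shows that $\sv_\infty$ has positive definite Hessian at $\bar\rho=\rho(\bar a(0,c_0),0)$.

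\emph{Step 3: the environment.} Let $\Lambda$ be the $1$-periodic function equal to $\Lambda_2$ on $[0,\alpha)$ and to $\Lambda_1$ on $[\alpha,1)$. For an integer $\ell$, let $\lambda_\ell(x,n)=\Lambda((3x-n)/\ell)$, randomly shifted. We show that $\sv_{\lambda_\ell}\to\sv_\infty$ uniformly near $\bar\rho$.

Since $g(\cdot,0)$ is strictly increasing and $g_a>0$ at both end points, for $(r,c)$ close to $(0,c_0)$ we have
\beg\begin{align*}
g(a_1,r)\le g(a,r)\le g(a_2,r),\qquad a_1\le a\le a_2.
\end{align*}
Choose continuous $1$-periodic functions $a^\pm$ with values in $[a_1,a_2]$, such that $a^+=a_2$ on $[0,\alpha]$ and $a^-=a_1$ on $[\alpha,1]$. Their means $\bar a^\pm$ can be made arbitrarily close to $\bar a$. By the last display,
\begin{align*}
\Lambda\,g(a^-,r)\le c\le\Lambda\,g(a^+,r).
\end{align*}
Apply Lemma \ref{LayerLemma} with $\mathbf{n}=(3,-1,0)$ and $\chi'=(a^\pm-\bar a^\pm)/\pi$, together with the Borel-Cantelli lemma. For large $\ell$, almost surely $\rho(\bar a^+,r)+\epsilon(1,1)$ is $c$-fast and $\rho(\bar a^-,r)-\epsilon(1,1)$ is $c$-slow. By Proposition \ref{PlanarProp} and (\ref{Strict}), $\sv_{\lambda_\ell}$ is at least $c$ at the first slope and at most $c$ at the second. The Lipschitz bound of Lemma \ref{SpeedLemma} is uniform in $\ell$, so the convergence follows.

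Let $q$ be the quadratic with the same value and gradient as $\sv_\infty$ at $\bar\rho$ and with half its Hessian. Then $\sv_\infty-q$ has a strict local minimum at $\bar\rho$. Hence $\sv_{\lambda_\ell}-q$ has a local minimum nearby for all large $\ell$.
\end{proof}

\subsection{Rates depending on the label}

\begin{proof}[Proof of Theorem \ref{CounterTheorem}]
We superpose families of thin slabs which, at alternate scales, speed up and slow down the same plane.

Let $\rho^\circ=(1/4,1/4)$, $P=(\rho^\circ,-1)$ and $c^\circ=\mathsf{V}(P)$. We have
\begin{align*}
\sv_1=\frac{\cos\pi\theta-\cos\pi\sigma}{2\pi\sin\pi\sigma},
\end{align*}
so at $\rho^\circ$ the second derivative of $\sv_1$ is negative in $\theta$ and positive in $\sigma$. Since $\mathsf{V}$ is homogeneous of degree one, $P$ lies in the kernel of $D^2\mathsf{V}(P)$ but not in the plane $\nabla\mathsf{V}(P)^\perp$. So $D^2\mathsf{V}(P)$ is indefinite on that plane. We can therefore find short vectors $\mathbf{n}_\pm$ in it, and $\eta\in(0,1/2)$, such that
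\begin{align*}
\mathsf{V}(P+b\mathbf{n}_+)&\ge c^\circ\ge\mathsf{V}(P+b\mathbf{n}_-),&&|b|\le1,\\
\mathsf{V}(P+b\mathbf{n}_+)&\ge\frac{1+\eta}{1-\eta}c^\circ,\qquad\mathsf{V}(P+b\mathbf{n}_-)\le\frac{1-\eta}{1+\eta}c^\circ,&&|b|=1.
\end{align*}

For $i\ge1$, let $\mathbf{n}_i$ be $\mathbf{n}_+$ if $i$ is even and $\mathbf{n}_-$ if $i$ is odd. Let $\chi_i$ be a $C^1$ function on $\R/\Z$ with $|\chi_i'|\le1$, with equality outside a union $E_i$ of two arcs of total length $2^{-i}$. Let $\vartheta_i$ be independent and uniform on $\R/\Z$. For scales $\ell_i$ to be chosen, put
\begin{align*}
A_i=\{p\in\Z^3:\mathbf{n}_i\cdot p/\ell_i+\vartheta_i\in E_i\}.
\end{align*}
Almost surely each $p$ lies in finitely many of these sets. Set $\lambda(p)=1+(-1)^i\eta$ for the largest $i$ with $p\in A_i$, and $\lambda(p)=1$ if there is none. This field is stationary. Let $\lambda^{(i)}$ be defined in the same way from $A_1,\dots,A_i$ only.

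Put $c_\pm=(1\pm\eta/2)c^\circ$ and $\rho^\pm=\rho^\circ\mp\gamma(1,1)$. Let
\begin{align*}
U_i(\mathbf{q})=f_{\rho^\pm}(\mathbf{q})+\chi_i(\mathbf{n}_i\cdot\mathbf{q}+\vartheta_i),
\end{align*}
with the upper sign for even $i$. Considering $p\in A_i$ and $p\notin A_i$ separately, we see that for a small $\gamma>0$ independent of $i$,
\begin{align*}
\lambda^{(i)}(p)\,\mathsf{V}\big(\nabla U_i(p/\ell_i)\big)\ \begin{cases}\ge c_+,& i\textnormal{ even},\\ \le c_-,& i\textnormal{ odd}.\end{cases}
\end{align*}

Choose increasing sequences of integers $\ell_i,L_i$ inductively, starting from $L_0=1$. First take $\ell_i\ge2^iiL_{i-1}$ large enough for Lemma \ref{LayerLemma} to apply to $U_i$ with $\epsilon=1/i$. Then take $L_i$ so large that the probabilities in that lemma, with $R=L_i/i$, have sum at most $2^{-i}$ over $0\le j\le z(p)$ and $|p|\le iL_i$.

The set $\{|p|\le3iL_i\}$ meets $A_{i'}$, for $i'>i$, with probability $O(2^{-i'})$. So almost surely $\lambda=\lambda^{(i)}$ on this set for all large $i$. Consequently, almost surely $\rho^+$ is $c_+$-fast along $(L_{2i})$, and $\rho^-$ is $c_-$-slow along $(L_{2i+1})$.

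Start from the array with
\begin{align*}
h_0(x,n)=\min\{x+1,\ n,\ \lfloor(x+1+n)/4\rfloor\}.
\end{align*}
Its profile equals $\rho^\circ\cdot\xi$ on a closed disc $B$ about $\xi_0=(1,1)$, whose radius we take smaller than $\gamma/2$. Let $u_+$ and $u_-$ be any subsequential limits of $u_L$ along $(L_{2i})$ and $(L_{2i+1})$ respectively. For $\epsilon>0$ and $t<t_1$, define
\begin{align*}
\psi_\pm(t,\xi)=\rho^\circ\cdot\xi-c_\pm t\pm|\xi-\xi_0|^2\pm\frac{\epsilon}{t_1-t}.
\end{align*}
By Lemma \ref{CompactLemma} there is a deterministic $t_1>0$, independent of $\epsilon$, such that $u_+\le\psi_+$ and $u_-\ge\psi_-$ on $\{0\}\times B$ and on $[0,t_1)\times\partial B$.

Inside the cylinder, $\psi_+$ has slope $>\rho^+$ and speed $<c_+$, while $\psi_-$ has slope $<\rho^-$ and speed $>c_-$. By Lemma \ref{TouchLemma}, $u_+-\psi_+$ has no interior maximum and $u_--\psi_-$ has no interior minimum. Letting $\epsilon\to0$, we obtain for $0<t<t_1$
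\begin{align*}
u_+(t,\xi_0)\le\tfrac12-c_+t<\tfrac12-c_-t\le u_-(t,\xi_0).
\end{align*}
So almost surely $u_L(t_1/2,\xi_0)$ does not converge. This holds for almost every $\lambda$, hence under almost every ergodic component of its law. Any such component has the required properties.
\end{proof}

\end{document}
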